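# A short pathwise proof of noise-induced strong stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leimbach, Mattingly and Scheutzow showed that angular noise turns a certain explosive planar ODE into a random dynamical system with a random attractor. We give a short, elementary proof. Its only probabilistic step is the Borel–Cantelli lemma, applied to independent Gaussian variables. The proof covers a larger range of parameters, and shows that the attractor attracts the whole plane almost surely.

## 1. Introduction

Consider the planar equation, in polar coordinates $z=re^{i\phi}$,

$$
dr_t=(r_t^v-r_t^w\cos^2\phi_t)\,dt,\qquad
d\phi_t=-r_t^\gamma\cos^2\phi_t\,dt+\sigma\,dW_t, \tag{1}
$$

where $v,w>1$ and $\gamma>0$. If $\sigma=0$, solutions on the ray $\phi=\pi/2$ explode in finite time.

We work on two-sided Wiener space, with $W_t(\omega)=\omega(t)$ and the shifts $\vartheta_s\omega=\omega(s+\cdot)-\omega(s)$. A *random dynamical system* (RDS) is a jointly measurable family of continuous maps $\Phi(t,\omega):\mathbb R^2\to\mathbb R^2$, $t\ge0$, such that $\Phi(0,\omega)=\mathrm{id}$ and
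$$\Phi(t+s,\omega)=\Phi(t,\vartheta_s\omega)\circ\Phi(s,\omega).$$
A *weak random attractor* is a compact random set $A$ such that $\Phi(t,\omega)A(\omega)=A(\vartheta_t\omega)$ almost surely for each $t\geq 0$, and
$$\sup_{z\in B}\operatorname{dist}\big(\Phi(t,\vartheta_{-t}\omega)z,A(\omega)\big)\to0\qquad(t\to\infty)$$
in probability for each bounded set $B$.

### Previous work

Noise can stabilize each individual trajectory of an explosive ODE [7] and still leave exceptional, random initial conditions that explode [9]. The following theorem gave the first example in which noise stabilizes the whole flow.

**Theorem (Leimbach, Mattingly and Scheutzow [8]).** *If $\sigma>0$, $w>v>1$, $v<1+\frac23\gamma$ and $w>1+\gamma$, then (1) generates an RDS, and this RDS has a weak random attractor.*

The proof in [8] has four stages:

1. It estimates the mean passage time of an auxiliary diffusion with frozen radius, through the asymptotics of a double integral.
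2. It combines this with a comparison argument and an exact formula for Brownian drawdowns, to show that a whole circle of initial conditions is likely to step down one dyadic level.
3. It dominates the flow by a semi-Markov process and applies a Markov renewal theorem.
4. It applies the attractor criterion of [2].

We know of no other proof. Chemnitz, Engel and Scheutzow [1] recently adapted this method of tracking balls to a different equation.

### What is new

We give a self-contained proof of the following stronger statement.

**Theorem 1.** *Let $\sigma>0$ and*
$$1<v<1+\tfrac23\gamma,\qquad w>v+\tfrac13\gamma. \tag{2}$$
*Then (1) generates an RDS $\Phi$ over a shift-invariant set $\Omega_0$ of full measure. There is a nonempty compact random set $A$ such that, for every $\omega\in\Omega_0$,*
$$\Phi(t,\omega)A(\omega)=A(\vartheta_t\omega)\quad\text{for all }t\ge0,$$
*and*
$$\lim_{t\to\infty}\ \sup_{z\in\mathbb R^2}\operatorname{dist}\big(\Phi(t,\vartheta_{-t}\omega)z,A(\omega)\big)=0.$$

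Theorem 1 contains the theorem of [8], whose hypotheses give
$$w>\left(1+\tfrac23\gamma\right)+\tfrac13\gamma>v+\tfrac13\gamma.$$

The proof, in Sections 2–5, needs none of the four stages above. It estimates a single quantity, the angle through which the drift turns a solution during a time interval $I$:
$$D(I)=\int_I r_t^\gamma\cos^2\phi_t\,dt .$$
The noise forces a lower bound on $D(I)$, and the radial equation gives an upper bound. At large radius the two bounds are incompatible. The exceptional null set depends only on the Brownian path, so uniformity in the initial condition is automatic.

Section 6 is an independent complement. It shows that the threshold $v+\gamma/3$ cannot be lowered.

**Sources of ideas.** The competing time scales $R^{1-v}$ and $R^{-2\gamma/3}$ at radius $R$ were identified in [8]. Inequality (6) below is the classical link between Riccati equations and quadratic forms [5, Ch. XI]. For the Riccati method with white noise, see [4, 6]. Section 5 is the standard pullback construction [3], written out in full.

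## 2. Pathwise solutions

For a fixed continuous path $W$, equation (1) means that $r$ and $\phi-\sigma W$ are $C^1$ and satisfy
$$\dot r=r^v-r^w\cos^2\phi,\qquad \frac{d}{dt}(\phi-\sigma W)=-r^\gamma\cos^2\phi. \tag{3}$$
We always take $\phi$ to be continuous and real-valued. In the variable $y_t=e^{-i\sigma W_t}z_t$, this is the ODE
$$\dot y=e^{-i\sigma W_t}\,b(e^{i\sigma W_t}y),\qquad
b(re^{i\phi})=\big(r^v-r^w\cos^2\phi-i\,r^{1+\gamma}\cos^2\phi\big)e^{i\phi}.$$
Each of the three terms of $b$ is smooth away from $0$ and positively homogeneous of degree greater than one. Hence $b$ is locally Lipschitz on the whole plane, and no modification near the origin is needed.

By standard ODE theory, solutions are unique, continue as long as $r$ stays bounded, and depend continuously on time, the initial point and $\omega$. The origin is a rest point, so all other solutions have $r>0$.

Only increments of $W$ enter (3). Therefore the solutions for $\vartheta_s\omega$ are exactly the time translates $z_{s+\cdot}$ of the solutions $z$ for $\omega$.

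By (2), we can fix $\beta$ with
$$\max\{v-1,\ \gamma+v-w\}<\beta<\tfrac23\gamma. \tag{4}$$

## 3. The noise forces turning

**Lemma 2.** *Almost every $\omega$ has the following property.*

**(P)** *For every $T>0$ there is $R_0$ such that, if $R\ge R_0$ and a solution satisfies $r\ge R$ on an interval $I\subset[-T,T]$ of length $R^{-\beta}$, then $D(I)\ge\frac15$.*

*Proof.* **Step 1: good cells.** An *$n$-cell* is an interval $J=[j/n,(j+1)/n]$ with $j\in\mathbb Z$. Put
$$f_J(t)=(nt-j)(j+1-nt),\qquad Z_J=\sigma\int_J (f_J^2)'\,W\,dt .$$
The function $f_J$ vanishes at both ends of $J$, and $\int_J (f_J')^2\,dt=n/3$.

Integration by parts gives $Z_J=-\sigma\int_J f_J^2\,dW$. So, for fixed $n$, the variables $\sqrt n\,Z_J$ are independent centred Gaussians with variance $\sigma^2\int_0^1s^4(1-s)^4\,ds>0$. Call $J$ *good* if
$$Z_J>n^{-1/2}. \tag{5}$$
A cell fails to be good with a probability $q<1$ that depends on neither $n$ nor $J$.

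The probability that $[-T,T]$ contains $\lceil\log^2 n\rceil$ consecutive $n$-cells, none of them good, is at most $2Tn\,q^{\log^2n}$. This is summable in $n$. By Borel–Cantelli, almost surely the following holds for every $T\in\mathbb N$ and all sufficiently large $n$: among any $\lceil\log^2n\rceil$ consecutive $n$-cells in $[-T,T]$, one is good. Fix such an $\omega$, and fix $T$.

**Step 2: completing a square.** Let $n=\lfloor\frac12R^{2\gamma/3}\rfloor$. The interval $I$ contains at least $nR^{-\beta}-2$ consecutive $n$-cells, and by (4) this number grows like a positive power of $R$. Also, $W$ is uniformly continuous on $[-T,T]$. So for $R\ge R_0(\omega,T)$, the interval $I$ contains a good $n$-cell $J$ on which $\sigma W$ oscillates by at most $\frac15$.

Suppose that $D(I)<\frac15$. Put $x=\phi-\frac\pi2-k\pi$, with $k\in\mathbb Z$ chosen so that $|x|\le\frac\pi2$ at the left end of $J$. By (3), $|x|\le\frac\pi2+\frac25<2$ throughout $J$. Hence, on $J$,
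$$\cos^2\phi=\sin^2x\ge\Big(\frac{\sin 2}{2}\Big)^2x^2\ge\frac{x^2}5 .$$
With $K=R^\gamma/5$, this gives
$$\frac d{dt}(\sigma W-x)=r^\gamma\cos^2\phi\ge Kx^2 .$$
Write $f=f_J$ and $\sigma W=x+(\sigma W-x)$. Integrate the second term by parts, and then use $2ab-Kb^2\le a^2/K$ with $a=f'$ and $b=fx$:
$$
\begin{aligned}
Z_J&=\int_J\big(2ff'x-f^2r^\gamma\cos^2\phi\big)\,dt\\
&\le\int_J\big(2f'\,(fx)-K(fx)^2\big)\,dt
\ \le\ \frac1K\int_J(f')^2\,dt=\frac{5n}{3R^\gamma}.
\end{aligned}\tag{6}
$$
Since $R^\gamma\ge(2n)^{3/2}\ge2n^{3/2}$, we get $Z_J\le\frac56n^{-1/2}$. This contradicts (5). ∎

## 4. A bound independent of the initial condition

**Lemma 3.** *Let $\omega$ have property (P), and let $T>0$. There is $\varepsilon>0$ such that every solution on an interval $[s,t]\subset[-T,T]$, with $s<t$, satisfies*
$$r_t<\min\{\varepsilon,\,t-s\}^{-1/(v-1)}. \tag{7}$$

*Proof.* Suppose that some solution violates (7) for a given $\varepsilon$. We obtain a contradiction when $\varepsilon$ is small enough, depending only on $\omega$ and $T$.

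Put $u=r^{1-v}>0$. Since $\dot r\le r^v$, we have $\dot u\ge-(v-1)$. Since $u_s>0$ and $u_t\le\min\{\varepsilon,t-s\}$, there is a first time $\tau\in(s,t]$ at which
$$u_\tau=\min\{\varepsilon,\tau-s\}=:2h .$$
Let $I=[\tau-h,\tau]\subset[s,t]$. For $\xi\in I$, the minimality of $\tau$ and the bound on $\dot u$ give
$$h\le\min\{\varepsilon,\xi-s\}\le u_\xi\le u_\tau+(v-1)h=(v+1)h .$$
Define $R$ by $R^{1-v}=(v+1)h$, and put $M=(v+1)^{1/(v-1)}$. The last display says that
$$R\le r\le MR\quad\text{on }I .$$
Since $h\le\varepsilon/2$, we can force $R$ to be as large as we wish by taking $\varepsilon$ small. In particular we may assume $R\ge R_0$.

Integrating the radial equation gives
$$\int_I r^w\cos^2\phi\,dt=r_{\tau-h}-r_\tau+\int_Ir^v\,dt\le MR+h(MR)^v\le(M+M^v)R .$$
On $I$ we have $r^\gamma\le M^\gamma R^{\gamma-w}r^w$. So, with $C=M^\gamma(M+M^v)$,
$$D(I)\le C R^{1+\gamma-w}. \tag{8}$$

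On the other hand, $I$ contains $\lfloor hR^\beta\rfloor$ non-overlapping intervals of length $R^{-\beta}$. Applying (P) to each gives
$$D(I)\ge\frac15\left\lfloor\frac{R^{1-v+\beta}}{v+1}\right\rfloor. \tag{9}$$
By (4), $1-v+\beta>\max\{0,\,1+\gamma-w\}$. Thus (8) and (9) are incompatible for large $R$. ∎

## 5. Proof of Theorem 1

**The RDS.** Let $\Omega_0$ be the set of paths with property (P). It is shift-invariant, because a shift only translates solutions in time and $T$ is arbitrary. By Lemma 2 it contains a Borel set of measure one. We give it the trace $\sigma$-algebra and measure.

For $\omega\in\Omega_0$, the bound (7) shows that no solution explodes forward in time. Let $\Phi(t,\omega)z$ be the value at time $t$ of the solution starting from $z$ at time $0$. By Section 2, $\Phi$ is jointly continuous, and the cocycle identity follows from uniqueness and time translation. So $\Phi$ is an RDS.

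**The attractor.** Put
$$A_t(\omega)=\overline{\Phi(t,\vartheta_{-t}\omega)\mathbb R^2}\quad(t>0),\qquad A(\omega)=\bigcap_{t>0}A_t(\omega).$$
The nonempty sets $A_t(\omega)$ are compact, by (7) on the interval $[-t,0]$. They decrease in $t$, by the cocycle identity. Hence $A(\omega)$ is nonempty and compact, and every neighbourhood of it contains $A_t(\omega)$ for all large $t$. This is the asserted attraction.

The set $A$ is a random set because, for each $z$, the function
$$\operatorname{dist}(z,A(\omega))=\sup_{n\ge1}\ \inf_{y\in\mathbb Q^2}\big|z-\Phi(n,\vartheta_{-n}\omega)y\big|$$
is measurable in $\omega$.

Finally, the cocycle identity, continuity and compactness give
$$\Phi(s,\omega)A_t(\omega)=A_{t+s}(\vartheta_s\omega).$$
A continuous map commutes with decreasing intersections of compact sets. Intersecting over $t$ therefore gives $\Phi(s,\omega)A(\omega)=A(\vartheta_s\omega)$. ∎

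This completes the proof of Theorem 1, and hence of the theorem of [8].

## 6. Complement: the threshold in $w$ is sharp

**Proposition 4.** *Let $\sigma>0$, $1<v<1+\frac23\gamma$ and $1<w<v+\frac13\gamma$. For almost every $\omega$ there is $R_1(\omega)$ such that every solution with $r_0\ge R_1(\omega)$ explodes before time $1$.*

*Proof.* Choose $\alpha$ with $\frac23\gamma<\alpha<\gamma+v-w$. Throughout, $R\geq 1$ is sufficiently large, depending only on $\omega$, and $\eta=R^{-\gamma/3}$. Brownian paths are almost surely Hölder continuous on $[0,1]$ of every order below $\frac12$. Since $\alpha/2>\gamma/3$, the path $\sigma W$ oscillates by at most $\eta$ on every interval $J=[a,b]\subset[0,1]$ of length at most $R^{-\alpha}$.

We first claim that $D(J)\le2\pi$ if $r\le2R$ on such an interval. The function $\psi_t=\phi_t-\sigma(W_t-W_a)$ is nonincreasing, stays within $\eta$ of $\phi_t$ on $J$, and satisfies $\psi_a-\psi_b=D(J)$. Call an interval of radius $\eta$ around a zero of the cosine a *window*. While $\psi$ lies in a window, $|\dot\psi|\le(2R)^\gamma(2\eta)^2$. Crossing a window therefore takes time at least
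$$2^{-\gamma-1}R^{-2\gamma/3}>R^{-\alpha}.$$
So $\psi$ crosses no window during $J$. Every interval of length $2\pi$ contains a window, which proves the claim.

Now put $h=2^{v+1}R^{1-v}$, and suppose that $r_s=R$ and $[s,s+h]\subset[0,1]$. If $t\le s+h$ and $r\in[R/2,2R]$ on $[s,t]$, the claim gives
$$\int_s^t r^w\cos^2\phi\le(2R)^w(R/2)^{-\gamma}\,2\pi\lceil hR^\alpha\rceil\le\frac R4 .$$
The last step holds for large $R$ because $v-1<\alpha<\gamma+v-w$. Hence
$$r_t\ge\tfrac34R+(t-s)(R/2)^v .$$
Since $h(R/2)^v=2R$, the radius reaches $2R$ before time $s+h$, without first falling to $R/2$.

Apply this successively with $R=2^kr_0$, $k\ge0$. The total time is at most $\sum_{k\ge0}2^{v+1}(2^kr_0)^{1-v}$, which is less than $1$ when $r_0$ is large. ∎

In particular, below the threshold, every sufficiently distant deterministic initial point explodes with positive probability. The authors of [8] asked for sharp conditions, and suspected that stability of single trajectories and existence of an attractor hold for the same parameters. Theorem 1 and Proposition 4 confirm this for $1<v<1+\frac23\gamma$ and $w>1$, apart from the critical value $w=v+\gamma/3$. We make no claim about that value, or about $v\ge1+\frac23\gamma$.

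## References

1. D. Chemnitz, M. Engel and M. Scheutzow, *Stochastic flows with strong shear – Part I: Strong completeness and set attractors*, arXiv:2610.06321 (2026).
2. H. Crauel, G. Dimitroff and M. Scheutzow, *Criteria for strong and weak random attractors*, J. Dynam. Differential Equations 21 (2009), 233–247.
3. H. Crauel and F. Flandoli, *Attractors for random dynamical systems*, Probab. Theory Related Fields 100 (1994), 365–393.
4. B. I. Halperin, *Green's functions for a particle in a one-dimensional random potential*, Phys. Rev. 139 (1965), A104–A117.
5. P. Hartman, *Ordinary Differential Equations*, Wiley, New York, 1964.
6. J. A. Ramírez, B. Rider and B. Virág, *Beta ensembles, stochastic Airy spectrum, and a diffusion*, J. Amer. Math. Soc. 24 (2011), 919–944.
7. D. P. Herzog and J. C. Mattingly, *Noise-induced stabilization of planar flows I, II*, Electron. J. Probab. 20 (2015).
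8. M. Leimbach, J. C. Mattingly and M. Scheutzow, *Noise-induced strong stabilization*, Pure Appl. Funct. Anal. 7 (2022), no. 4, 1383–1404; arXiv:2009.10573.
9. M. Leimbach and M. Scheutzow, *Blow-up of a stable stochastic differential equation*, J. Dynam. Differential Equations 29 (2017), 345–353; arXiv:1408.0933.
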